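\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{A note on the additive basis conjecture of Alon, Linial and Meshulam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In this paper, we study the conjecture of N.~Alon, N.~Linial and R.~Meshulam that the union of any $p$ bases of $\F_p^n$ is an additive basis, together with its stronger form concerning permanents. We prove both statements, with the constant $p$, when $n\le p$ and the linear dependences among the vectors lift modulo $p^2$. For arbitrary bases, we deduce that $(1+o(1))p$ of them suffice when $n$ is fixed and $p\to\infty$, which is asymptotically sharp. The general case remains open.
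\end{abstract}

\section{Introduction}

We consider a finite list $X=(\ell_i)_{i\in E}$ of vectors in $\F_p^n$, where repetitions are allowed. We call $X$ an additive basis if every vector in $\F_p^n$ is the sum of a sublist of $X$. Let $c(p,n)$ be the least $t$ such that the union of any $t$ linear bases of $\F_p^n$ is an additive basis. By repeating a single basis, we see that $c(p,n)\ge p-1$.

In \cite{JLPT}, F.~Jaeger, N.~Linial, C.~Payan and M.~Tarsi conjectured, in connection with nowhere-zero flows, that $c(p,n)$ is bounded in terms of $p$. In \cite{ALM}, N.~Alon, N.~Linial and R.~Meshulam proved that $c(p,n)=O(p\log 2n)$, and they suggested the following sharp form.
\begin{conj}\label{conj:1}
$c(p,n)\le p$.
\end{conj}

They also proposed an algebraic reason for it. We regard the $\ell_i$'s as linear forms in $x_1,\dots,x_n$. For $S\subset E$, we put $\ell_S:=\prod_{i\in S}\ell_i$, and we denote by $\phi(g)$ the coefficient of $(x_1\cdots x_n)^{p-1}$ in a polynomial $g$. Then, \cite[Conjecture~4.3]{ALM} is equivalent to
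\begin{conj}\label{conj:2}
If $X$ is a union of $p$ bases, then $\phi(\ell_S)\neq 0$ for some $S\subset E$.
\end{conj}
\noindent Conjecture~\ref{conj:2} implies Conjecture~\ref{conj:1} as follows. Write $\sum_{i\in S}y_i\ell_i=\sum_jL_j(y)x_j$. The coefficient of $\prod_{i\in S}y_i$ in $\prod_jL_j^{p-1}$ is a permanent, which is equal to $((p-1)!)^n\phi(\ell_S)$. If it is nonzero, then, for any $b\in\F_p^n$, the polynomial $\prod_j(1-(L_j-b_j)^{p-1})$ is nonzero at some point of $\{0,1\}^S$ by the Combinatorial Nullstellensatz (\cite{Alo}).

Bounds independent of $n$ are recent. Y.~Yu proved that $c(3,n)\le 4$ (\cite{Yu}). The conclusion of Conjecture~\ref{conj:2} was then proved for unions of $2p-2$ bases in \cite{AB}, so that $c(p,n)\le 2p-2$. In characteristic zero, it is proved in \cite{WP} that if $L_1,\dots,L_n$ are the linear forms given by the rows of $t$ invertible $n\times n$ matrices placed side by side, then $\prod_jL_j^{t-1}$ contains a squarefree monomial. The same statement in characteristic $p\ge t$ is left there as Conjecture~6.1, and its case $t=p$ is Conjecture~\ref{conj:2}. Reduction modulo $p$ does not reach this case, since the primes to be excluded depend on $t$.

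Our aim is to reach the constant $p$ when the dimension is at most $p$. We prove Conjecture~\ref{conj:2} for every list with $n\le p$ whose linear dependences lift modulo $p^2$. This covers, for example, all lists of vectors with at most two nonzero coordinates if $p$ is odd. Then, with no lifting assumption, we prove the conclusion of Conjecture~\ref{conj:2} for unions of $(1+\varepsilon)p$ bases, provided that $p$ is large in terms of $n$ and $\varepsilon$. In particular, we have
\[
\lim_{p\to\infty}\frac{c(p,n)}{p}=1\quad\text{for every }n.
\]
We do not prove Conjecture~\ref{conj:1} or \ref{conj:2} in general: our argument says nothing when $n>p$, and it gives only the asymptotic statement for lists which do not lift.

The proof interprets $\phi$ as the Cartier operator on the complement of a hyperplane arrangement, and it applies the decomposition theorem of P.~Deligne and L.~Illusie. This use of their theorem goes back to N.~Hara (\cite{Har}) and to V.~B.~Mehta and V.~Srinivas (\cite{MS}), who need $p$ to be large for Serre vanishing. We replace Serre vanishing by the acyclicity of logarithmic forms on an arrangement, which was exploited in characteristic zero by H.~Esnault, V.~Schechtman and E.~Viehweg (\cite{ESV}).

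\section{Construction of a non-vanishing product}
We work over an arbitrary perfect field of positive characteristic.

\begin{notation}
Let $k$ be a perfect field of characteristic $p>0$ and $W_2(k)$ its ring of Witt vectors of length $2$; thus $W_2(\F_p)=\Z/p^2\Z$. By a list, we mean a finite family $X=(\ell_i)_{i\in E}$ of linear forms in $x_1,\dots,x_n$ over $k$. We identify $X$ with the matrix whose columns are the coefficient vectors of the $\ell_i$'s. We call $B\subset E$ a basis if $(\ell_i)_{i\in B}$ is a basis of the space of linear forms. We say that $X$ is a union of $t$ bases if $E$ is a disjoint union of $t$ bases. We define $\ell_S$ and $\phi$ as in the introduction, and we put $d:=n-1$.
\end{notation}

\begin{dfn}
A list $X$ is liftable if there exists a matrix $\tilde{X}=(\tilde{\ell}_i)_{i\in E}$ over $W_2(k)$ with reduction $X$ such that an $n\times n$ minor of $\tilde{X}$ vanishes whenever the corresponding minor of $X$ vanishes.
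\end{dfn}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(i)] Let $X$ be a liftable union of $p$ bases, where $n\le p$. Then, there exists a basis $B\subset E$ such that $\phi(\ell_{E\setminus B})\neq 0$.
\item[(ii)] For $n\ge 1$ and $\varepsilon>0$, there exists $p_0(n,\varepsilon)$ with the following property. If $p\ge p_0(n,\varepsilon)$ and $X$ is any union of $t\ge(1+\varepsilon)p$ bases, then there exists $S\subset E$ such that $\phi(\ell_S)\neq 0$.
\end{enumerate}
In particular, if $k=\F_p$, then $X$ is an additive basis in both cases.
\end{thm}

\begin{rem}
The reduction of an integer matrix is liftable if $p$ divides none of its nonzero $n\times n$ minors. A list is also liftable if its columns, up to proportionality, are in general position.

If $p$ is odd and each column has at most two nonzero entries, then the Teichm\"uller representatives of the entries give a lift. Indeed, we expand a minor along rows and columns with at most one nonzero entry as long as possible. Unless we meet a zero row or column, the remaining matrix has exactly two nonzero entries in each row and column. Hence, its determinant is a product of binomials $\pm m\pm m'$, where $m$ and $m'$ are products of entries. The vanishing of such a binomial is preserved by the Teichm\"uller map.
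\end{rem}

\begin{rem}
For odd $p$, the number of bases in (i) cannot be lowered. Let $n=2$, and let $X$ consist of the $p+1$ linear factors of $x_1^px_2-x_1x_2^p$ and $(p-3)/2$ further bases. Then, $X$ is a liftable union of $p-1$ bases and $\phi(\ell_S)=0$ for all $S$.
\end{rem}

Part (i) also gives the corresponding case of \cite[Conjecture~6.1]{WP}.

\begin{cor}
Let $n\le p$ and $2\le t\le p$. Let $A_1,\dots,A_t\in\mathrm{GL}_n(k)$, and assume that $(A_1\ \cdots\ A_t\ I_n)$ is liftable. If $L_1,\dots,L_n$ are the linear forms given by the rows of $(A_1\ \cdots\ A_t)$, then $\prod_jL_j^{t-1}$ contains a squarefree monomial.
\end{cor}
\begin{proof}
We apply (i) to $A_1,\dots,A_t$ and $p-t$ copies of $I_n$. We obtain a set $S$ of columns of $(A_1\ \cdots\ A_t)$ such that $\ell_S$ contains a monomial $\prod_jx_j^{a_j}$ with $t-1\le a_j\le p-1$. Its coefficient, multiplied by $\prod_ja_j!$, is the coefficient of $\prod_{i\in S}y_i$ in $\prod_jL_j^{a_j}$. Hence, $\prod_jL_j^{a_j}$ is nonzero modulo the $y_i^2$'s, and so is its factor $\prod_jL_j^{t-1}$.
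\end{proof}

We now translate (i) into a statement on differential forms. The case $n=1$ is trivial, so let $n\ge 2$. For a homogeneous polynomial $g$ of degree $(p-1)n$, we have $\phi(g)\neq 0$ if and only if $g\notin(x_1^p,\dots,x_n^p)$. This condition and liftability are both independent of the coordinates. Hence, we may assume that $x_1,\dots,x_n$ is one of the given bases.

Let $U\subset\PP^d_k$ be the complement of the hyperplanes $\ell_i=0$. We put
\[
t_j:=x_j/x_1,\quad \theta:=dt_2\wedge\dots\wedge dt_n,\quad f:=\ell_E/x_1^{pn}\in\OO(U)^{\times}.
\]
For $B=(b_1,\dots,b_n)\in E^n$, we have
\begin{equation}\label{eq:omega}
\omega_B:=\bigwedge_{j=2}^n\dlog\frac{\ell_{b_j}}{\ell_{b_1}}=\det(B)\frac{x_1^n}{\ell_{b_1}\cdots\ell_{b_n}}\theta,
\end{equation}
where $\det(B)$ is the corresponding minor of $X$. Thus, $\omega_B=0$ unless $B$ is a basis, in which case
\[
f\omega_B=\det(B)\,\ell_{E\setminus B}(1,t_2,\dots,t_n)\,\theta.
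\]
Let $C$ be the Cartier operator on $d$-forms. It kills exact forms, and it kills $\prod_jt_j^{a_j}\theta$ unless $a_j\equiv -1\pmod p$ for all $j$. If $\sum_ja_j\le(p-1)n$, then the latter condition forces $a_j=p-1$ for all $j$. Hence, for a basis $B$, we have
\[
C(f\omega_B)=\bigl(\det(B)\,\phi(\ell_{E\setminus B})\bigr)^{1/p}\theta.
\]
Since $C$ is $p^{-1}$-linear, (i) follows once we find a $k$-linear combination $\omega$ of the $\omega_B$'s such that
\begin{equation}\label{eq:goal}
C(f\omega)=\theta.
\end{equation}
We construct $\omega$ in \S~\ref{sub:hodge} and \S~\ref{sub:cartier}, and we deduce (ii) in \S~\ref{sub:approx}.

\subsection{Calculation of the logarithmic Hodge cohomology}\label{sub:hodge}

In this subsection, $X$ is any list of nonzero linear forms which contains a basis. Let $\Pi_E$ be the permutohedral variety, that is, the closure of the torus $\mathbb{G}_m^E/\mathbb{G}_m$ in $\prod_{\emptyset\neq S\subset E}\PP(k^S)$. The $\ell_i$'s embed $U$ into this torus. The closure $Z$ of $U$ in $\Pi_E$ is the wonderful model of C.~De Concini and C.~Procesi for the maximal building set. We put $D:=Z\setminus U$. We use the following standard facts, which hold in any characteristic (see \cite{DP} for (a)--(c) and \cite{LM} for (d)).
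\begin{enumerate}
\item[(a)] The variety $Z$ is obtained from $\PP^d_k$ by blowing up the strict transforms of all intersections of the hyperplanes, in order of increasing dimension. It is smooth, and $D$ is a simple normal crossing divisor.
\item[(b)] Let $(b_1,\dots,b_n)$ be an ordered basis and $u_j:=\ell_{b_j}/\ell_{b_{j+1}}$ for $1\le j\le d$. For $i\in E$, let $j(i)$ be the least $j$ such that $\ell_i$ lies in the span of $\ell_{b_1},\dots,\ell_{b_j}$, and let $q_i:=\ell_i/\ell_{b_{j(i)}}\in k[u_1,\dots,u_d]$. Then,
\[
\Spec k[u_1,\dots,u_d][q_i^{-1};i\in E]
\]
is an open subset of $Z$, on which $D$ is defined by $u_1\cdots u_d=0$. These charts cover $Z$.
\item[(c)] Assume that $n\ge 2$ and that no two forms are proportional. Let $H\subset Z$ be the strict transform of the hyperplane $\ell_i=0$. Then, the projection $\pi:\Pi_E\to\Pi_{E\setminus\{i\}}$ maps $(H,(D-H)|_H)$ isomorphically onto the wonderful model of the list $(\ell_j)_{j\neq i}$ restricted to this hyperplane.
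\item[(d)] The morphism $\pi$ is flat, and its fibers are chains of projective lines.
\end{enumerate}

Over $\mathbb{C}$, the following lemma is a consequence of Brieskorn's theorem and Hodge theory (see \cite{ESV}). We give a proof in arbitrary characteristic. The projection $\pi$ is used in a similar way by C.~Eur in \cite{Eur}, where the vanishing for $a=d$ is proved.

\begin{lem}\label{lem:acyclic}
We have $H^q(Z,\Omega^a_Z(\log D))=0$ for all $a\ge 0$ and $q>0$. The space $H^0(Z,\Omega^a_Z(\log D))$ is spanned by the wedge products of $a$ forms of the shape $\dlog(\ell_j/\ell_{j'})$.
\end{lem}
\begin{proof}
We use induction on $|E|$. By (a), we may assume that no two forms are proportional. If $|E|=n$, then $Z=\Pi_E$ is a complete toric variety and $\Omega^a_Z(\log D)$ is trivialized by such wedge products, so the assertion holds.

Otherwise, we have $n\ge 2$, and we choose $i$ such that $E\setminus\{i\}$ contains a basis. Let $(Z',D')$ be the wonderful model of $(\ell_j)_{j\neq i}$, and $(Z'',D'')$ that of its restriction to $\ell_i=0$. Then, $Z''$ is a closed subvariety of $Z'$, and $\pi$ induces a birational morphism $Z\to Z'$.

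Put $Y:=\pi^{-1}(Z')\subset\Pi_E$. By (d), we have $R^1\pi_*\OO_Y=0$, and $R^q\pi_*$ vanishes on coherent sheaves for $q\ge 2$. By (b), the wedge products in the statement generate $\Omega^a_Z(\log D)$. Hence, this sheaf is a quotient of a finite direct sum of copies of $\OO_Y$, and we obtain
\begin{equation}\label{eq:direct}
R^q\pi_*\Omega^a_Z(\log D)=0\quad\text{for }q>0.
\end{equation}
We claim that the residue along $H$ gives an exact sequence
\begin{equation}\label{eq:residue}
0\to\Omega^a_{Z'}(\log D')\to\pi_*\Omega^a_Z(\log D)\to\Omega^{a-1}_{Z''}(\log D'')\to 0.
\end{equation}
The last term is identified by (c), and the kernel of the residue is the sheaf $\pi_*\Omega^a_Z(\log(D-H))$. Every intersection of two or more hyperplanes is contained in a hyperplane other than $\ell_i=0$. Hence, the inverse image of $D'$ in $Z$ has support $D-H$, and the kernel contains $\Omega^a_{Z'}(\log D')$. These two sheaves agree where $Z\to Z'$ is an isomorphism, so they agree outside a subset of codimension at least $2$ in $Z'$. Since the kernel is torsion-free and $\Omega^a_{Z'}(\log D')$ is locally free, they are equal.

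Next, let $\eta$ be a wedge product of $a-1$ forms $\dlog(\ell_j/\ell_{j'})$ with $j,j'\neq i$. Then, $\eta|_{Z''}$ is the residue of $\dlog(\ell_i/\ell_{j_0})\wedge\eta$ for any $j_0\neq i$. By (b), such forms generate $\Omega^{a-1}_{Z''}(\log D'')$, which proves the claim. By the induction hypothesis, they also span its global sections. The lemma now follows from (\ref{eq:direct}), (\ref{eq:residue}) and the induction hypothesis for $Z'$ and $Z''$.
\end{proof}

In particular, $H^0(Z,\Omega^d_Z(\log D))$ is spanned by the $\omega_B$'s.

\subsection{Calculation of the Cartier operator}\label{sub:cartier}

We return to the situation of Theorem~\ref{thm:main}~(i). First, we lift the wonderful model.

\begin{lem}\label{lem:lift}
The pair $(Z,D)$ lifts to a smooth scheme over $W_2(k)$ with a relative simple normal crossing divisor.
\end{lem}
\begin{proof}
Let $\tilde{U}\subset\PP^d_{W_2(k)}$ be the complement of the hyperplanes $\tilde{\ell}_i=0$. For an ordered basis, we define $\tilde{u}_j$ and $\tilde{q}_i$ by the formulas in (b). By Cramer's rule and the choice of $\tilde{X}$, the form $\tilde{\ell}_i$ lies in the span of $\tilde{\ell}_{b_1},\dots,\tilde{\ell}_{b_{j(i)}}$. Hence, $\tilde{q}_i$ is a polynomial in the $\tilde{u}_j$'s, and
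\[
\Spec W_2(k)[\tilde{u}_1,\dots,\tilde{u}_d][\tilde{q}_i^{-1};i\in E]
\]
is a smooth lift of the chart. It contains $\tilde{U}$ as the locus where $\tilde{u}_1\cdots\tilde{u}_d$ is invertible. Its local rings are subrings of the local ring of $\tilde{U}$ at the generic point.

On this chart, every ratio $\tilde{\ell}_i/\tilde{\ell}_{i'}$ is a unit times a Laurent monomial in the $\tilde{u}_j$'s. Therefore, it is regular at a point $z$ whenever $\ell_i/\ell_{i'}$ is regular at $z$. The ring of any other lifted chart containing $z$ is generated by ratios of this kind. By symmetry, the local rings of the two lifted charts at $z$ coincide. The same description shows that their equations for a component of $D$ through $z$ differ by a unit. Thus, the lifted charts and divisors glue.
\end{proof}

We use the logarithmic form of the theorem of Deligne and Illusie (\cite[4.2.3]{DI}, see also \cite[\S~10]{EV}). It states that if $\dim Z<p$ and $(Z,D)$ lifts to $W_2(k)$, then there exists an isomorphism
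\begin{equation}\label{eq:DI}
F_*\Omega^{\bullet}_Z(\log D)\cong\bigoplus_a\Omega^a_Z(\log D)[-a]
\end{equation}
in the derived category of $\OO_Z$-modules, which induces the Cartier operator on the cohomology sheaves. Here, $F$ is the absolute Frobenius; as $k$ is perfect, we identify $Z$ with its Frobenius twist as a scheme. The theorem applies by Lemma~\ref{lem:lift} and $d=n-1<p$.

Let $A$ be the divisor of $\theta$, regarded as a rational section of $\Omega^d_Z(\log D)$. It is supported on $D$. For each basis $B$, the form $\omega_B$ is a nonzero global section of $\Omega^d_Z(\log D)$, so (\ref{eq:omega}) gives $A\ge\dv(\ell_B/x_1^n)$. By adding these inequalities over the $p$ given bases, we obtain
\begin{equation}\label{eq:order}
pA\ge\dv(f).
\end{equation}
We consider the following complexes of rational differential forms:
\[
K_0:=\Omega^{\bullet}_Z(\log D)(-pA),\qquad K_1:=f\cdot\Omega^{\bullet}_Z(\log D).
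\]
The latter is a complex since $\dlog f$ has logarithmic poles along $D$. By (\ref{eq:order}), we have $K_0\subset K_1$, and both restrict to $\Omega^{\bullet}_U$ on $U$.

We tensor (\ref{eq:DI}) with $\OO_Z(-A)$. By the projection formula, $\Omega^d_Z(\log D)(-A)[-d]$ is a direct summand of $F_*K_0$. Since $\theta$ is a global section of $\Omega^d_Z(\log D)(-A)$, there exists $\xi\in\HH^d(Z,K_0)$ such that
\[
C(\xi|_U)=\theta.
\]
Here, $\xi|_U$ is a $d$-form modulo exact forms, because $U$ is affine.

The terms of $K_1$ are isomorphic to the sheaves $\Omega^a_Z(\log D)$, so they have no higher cohomology by Lemma~\ref{lem:acyclic}. Hence, the image of $\xi$ in $\HH^d(Z,K_1)$ is represented by a global section of $K_1^d$. By the same lemma, this section is $f\omega$ for a linear combination $\omega$ of the $\omega_B$'s. Restricting to $U$, we obtain (\ref{eq:goal}), which proves Theorem~\ref{thm:main}~(i).

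\subsection{Approximation by a liftable list}\label{sub:approx}

For $v\in k^n$ and a polynomial $g$, let $\deg_vg$ be the degree of $g(x+Tv)$ in $T$. For a list $X$, we put
\[
m_X(v):=\#\{i\in E;\ell_i(v)\neq 0\}.
\]
The following lemma is known from the theory of power ideals (\cite{PSS}, \cite{AP}). We include a proof which works in any characteristic.

\begin{lem}\label{lem:span}
If $\deg_vg\le m_X(v)$ for all $v\in k^n$, then $g$ is a linear combination of the $\ell_S$'s with $S\subset E$.
\end{lem}
\begin{proof}
We use induction on $|E|$, for all $n\ge 0$ simultaneously. If all $\ell_i$'s are zero, then $g$ is constant. Otherwise, let $\ell_i\neq 0$ and $X':=(\ell_j)_{j\neq i}$. The restrictions of $g$ and $X'$ to the hyperplane $\ell_i=0$ satisfy the assumption. Hence, we can write $g=g'+\ell_ih$, where $g'$ is a linear combination of products from $X'$. Since $\deg_v(\ell_ih)=\deg_v(g-g')\le m_X(v)$, we have $\deg_vh\le m_{X'}(v)$ for all $v$. We conclude by applying the induction hypothesis to $h$ and $X'$.
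\end{proof}

\begin{lem}\label{lem:large}
For $n,N\ge 1$, there exists $p_1(n,N)$ such that, if $p\ge p_1(n,N)$, then every list with at most $N$ distinct members is liftable.
\end{lem}
\begin{proof}
We may lift equal columns equally, so it suffices to treat $n\times N$ matrices. For a set of $n\times n$ minors, let $M$ be the $\Z$-scheme of $n\times N$ matrices on which these minors vanish. By generic smoothness in characteristic zero and noetherian induction, there exists $e\ge 1$ such that $M_{\Z[1/e]}$ is, as a set, a finite union of locally closed subschemes which are smooth over $\Z[1/e]$. If $p\nmid e$, then every $k$-point of $M$ lies on one of them, and so it lifts to a $W_2(k)$-point. There are only finitely many sets of minors.
\end{proof}

Finally, we prove Theorem~\ref{thm:main}~(ii). Write the given bases as $B_r=(\ell_{r,1},\dots,\ell_{r,n})$ for $1\le r\le t$. For fixed $j$, the family of sets
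\[
\{r;\ell_{r,j}(v)\neq 0\}\subset\{1,\dots,t\}\quad(v\in k^n)
\]
has VC dimension at most $n$, since the forms indexed by a shattered set are linearly independent. By the theorem of V.~N.~Vapnik and A.~Ya.~Chervonenkis (\cite{VC}), there exists $s$, depending only on $n$ and $\varepsilon$, with the following property. For independent uniform indices $r_1,\dots,r_s$, with probability greater than $1-1/n$, the frequency of every set in this family differs from its density by at most $\varepsilon/2n$. We fix a sample for which this holds for all $j$. Since $m_X(v)\ge t$ for $v\neq 0$, we obtain
\begin{equation}\label{eq:sample}
\frac{1}{s}\sum_{h=1}^sm_{B_{r_h}}(v)\le\frac{m_X(v)}{t}+\frac{\varepsilon}{2}\le\left(1+\frac{\varepsilon}{2}\right)\frac{m_X(v)}{t}\quad\text{for }v\neq 0.
\end{equation}

We choose $p_0(n,\varepsilon)\ge\max\{n,p_1(n,sn)\}$ so large that $(p+s)(1+\varepsilon/2)\le(1+\varepsilon)p$ for all $p\ge p_0(n,\varepsilon)$. Let $X^*$ be a union of $p$ bases, obtained by taking $B_{r_h}$ at most $\lceil p/s\rceil$ times for each $h$. By (\ref{eq:sample}), we have
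\[
m_{X^*}(v)\le(p+s)\left(1+\frac{\varepsilon}{2}\right)\frac{m_X(v)}{t}\le m_X(v)
\]
for all $v$. By Lemma~\ref{lem:large}, $X^*$ is liftable. Hence, by (i), there exists a product $g$ of a sublist of $X^*$ such that $\phi(g)\neq 0$. Since $\deg_vg\le m_{X^*}(v)\le m_X(v)$, Lemma~\ref{lem:span} shows that $g$ is a linear combination of the $\ell_S$'s with $S\subset E$. Therefore, $\phi(\ell_S)\neq 0$ for some $S$.

\begin{thebibliography}{JLPT}

\bibitem[AB]{AB} \emph{A proof of the Additive Basis Conjecture}, preprint (2026), arXiv:2612.28575.

\bibitem[Alo]{Alo} N.~Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput. 8 (1999), 7--29.

\bibitem[ALM]{ALM} N.~Alon, N.~Linial and R.~Meshulam, \emph{Additive bases of vector spaces over prime fields}, J. Combin. Theory Ser. A 57 (1991), 203--210.

\bibitem[AP]{AP} F.~Ardila and A.~Postnikov, \emph{Combinatorics and geometry of power ideals}, Trans. Amer. Math. Soc. 362 (2010), 4357--4384.

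\bibitem[DP]{DP} C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) 1 (1995), 459--494.

\bibitem[DI]{DI} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987), 247--270.

\bibitem[ESV]{ESV} H.~Esnault, V.~Schechtman and E.~Viehweg, \emph{Cohomology of local systems on the complement of hyperplanes}, Invent. Math. 109 (1992), 557--561.

\bibitem[EV]{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Eur]{Eur} C.~Eur, \emph{Cohomologies of tautological bundles of matroids}, Selecta Math. (N.S.) 30 (2024).

\bibitem[Har]{Har} N.~Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. 120 (1998), 981--996.

\bibitem[JLPT]{JLPT} F.~Jaeger, N.~Linial, C.~Payan and M.~Tarsi, \emph{Group connectivity of graphs---a nonhomogeneous analogue of nowhere-zero flow properties}, J. Combin. Theory Ser. B 56 (1992), 165--182.

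\bibitem[LM]{LM} A.~Losev and Yu.~Manin, \emph{New moduli spaces of pointed curves and pencils of flat connections}, Michigan Math. J. 48 (2000), 443--472.

\bibitem[MS]{MS} V.~B.~Mehta and V.~Srinivas, \emph{A characterization of rational singularities}, Asian J. Math. 1 (1997), 249--271.

\bibitem[PSS]{PSS} A.~Postnikov, B.~Shapiro and M.~Shapiro, \emph{Algebras of curvature forms on homogeneous manifolds}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999), 227--235.

\bibitem[VC]{VC} V.~N.~Vapnik and A.~Ya.~Chervonenkis, \emph{On the uniform convergence of relative frequencies of events to their probabilities}, Theory Probab. Appl. 16 (1971), 264--280.

\bibitem[WP]{WP} \emph{Proof of the Weighted Permanent Conjecture}, preprint (2026), arXiv:2612.29378.

\bibitem[Yu]{Yu} Y.~Yu, \emph{The permanent rank of a matrix (part three): note on the additive basis conjecture}, preprint (2025).

\end{thebibliography}

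\end{document}
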